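\documentclass[journal,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\da}{d_\sigma}
\newcommand{\code}[1]{\mathcal C_{#1}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Short Proof of Bounded Row Distance Decoding for (Partial) Unit Memory Codes in Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
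\maketitle

\begin{abstract}
(Partial) unit memory ((P)UM) codes built from Gabidulin codes protect multi-shot transmissions in random network coding. A theorem of Wachter-Zeh, Stinner and Sidorenko states that their algorithm decodes these codes up to half the designed active row distance, in the presence of errors and erasures, with $\mathcal O(\da n^2)$ field operations per block. This paper gives a short, self-contained proof. First, the correct path is shown to lie in the reduced trellis by one application of the pigeonhole principle. Second, the complexity bound, originally stated without proof, is derived in a stronger form: at most four block decodings per block are needed, which gives $\mathcal O(n^2)$ operations.
\end{abstract}

\begin{IEEEkeywords}
bounded distance decoding, convolutional codes, (partial) unit memory codes, rank-metric codes
\end{IEEEkeywords}

\section{Introduction}

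Rank-metric codes are a standard tool for error control in \emph{random linear network coding} \cite{KK,SKK}. If the network is used several times, one can code across the shots, and the relevant distance is the \emph{sum rank distance} \cite{NU}. \emph{(Partial) unit memory} ((P)UM) codes \cite{Lee,Lauer} suit this setting because they can be assembled from block codes and decoded with block decoders.

In Hamming metric, Justesen \cite{Jus} described the correctable error patterns of such codes by one weight constraint for each interval of blocks. Dettmar and Sorger \cite{DS} gave an algorithm that corrects these patterns. It decodes each block separately, extends the results forward and backward, fills the remaining gaps, and searches the resulting \emph{reduced trellis}. For codes based on Reed--Solomon codes, they bound its cost by $4k^{(1)}$ block decodings, where $k^{(1)}$ is the dimension of the state space \cite{DS2}. The algorithm was extended to arbitrary rates in \cite{WSB}. Its success probability on memoryless channels was computed in \cite{PMB}, by following chains of forward and backward decodings with no stopping rule.

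Wachter-Zeh, Stinner and Sidorenko \cite{WSS} carried the algorithm over to the rank metric and to row and column erasures. Their main result \cite[Theorem~5]{WSS} says that, under the \emph{bounded row distance} (BRD) condition, it finds the closest code sequence with $\mathcal O(\da n^2)$ operations per block. Here $n$ is the block length and $\da$ is the distance of the weakest block code involved. Their proof follows \cite{DS}, as does the one in \cite{WSB}. It estimates the lengths of the forward and backward extensions through column distances, shows that they meet if no block is heavily corrupted, and treats heavily corrupted blocks separately. For the complexity, \cite{WSS} refers to \cite{DS}.

In this paper, we subtract $\da$ from the error weight of every block and call the result its \emph{excess}. The BRD condition then says that every interval has excess below $2k^{(1)}$, and an extension gets through any part of a gap whose excess is below $k^{(1)}$. So wherever a gap is cut in two, an extension reaches the cut from one side. This argument (Lemma~\ref{lem:path}) replaces Lemmas~4 and~5 and Theorem~4 of \cite{WSS}.

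For the complexity, we show that it is enough to follow one extension in each direction at a time, chosen by a counter. The counter borrows from generalized minimum distance decoding \cite{Forney} and from the majority vote of Boyer and Moore \cite{BM}. Its recursion is that of Kadane's maximum subarray algorithm \cite{Bentley}, and the two directions are combined as in min-sum decoding \cite{Wiberg}. To our knowledge, the resulting bound of four block decodings per block is new. The only external results we use are the minimum distance of Gabidulin codes and their block decoder.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the codes and the channel. Section~\ref{sec:dec} recalls the algorithm, proves its correctness and bounds its complexity. It ends with the details of \cite{WSS} that need interpretation, in particular the distance in the presence of erasures and the need to skip redundant decoder calls. Section~\ref{sec:concl} is the conclusion.

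\section{Preliminaries}\label{sec:prelim}

\subsection{Rank Metric and Gabidulin Codes}

Let $\F=\F_{q^m}$ and $n\le m$. We identify a vector in $\F^n$ with an $m\times n$ matrix over $\Fq$ by means of a fixed basis, and write $\rk$ for the rank of this matrix. Intervals $[a,b]$ consist of integers.

Let $g_0,\dots,g_{n-1}\in\F$ be linearly independent over $\Fq$. Any $K\le n$ consecutive rows of the matrix $(g_j^{q^i})_{i,j}$ generate a \emph{Gabidulin code}, which has minimum rank distance $n-K+1$ \cite{Gab}.

The channel may reveal $\varrho\le n$ row erasures and $\gamma\le n$ column erasures, given by full-rank matrices $\bA\in\Fq^{m\times\varrho}$ and $\bB\in\Fq^{\gamma\times n}$. An error $\be$ with matrix $\bE$ consists of these erasures and $t$ errors if
\begin{equation}\label{eq:decomp}
\bE=\bA\mathbf X+\mathbf Y\bB+\mathbf Z,\qquad \rk(\mathbf Z)=t,
\end{equation}
for some $\mathbf X,\mathbf Y,\mathbf Z$ over $\Fq$. Let $\tau(\be)$ be the least such $t$, and let $\epsilon=\varrho+\gamma$. Subadditivity of the rank gives
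\begin{equation}\label{eq:triangle}
\rk(\be-\be')\le\tau(\be)+\tau(\be')+\epsilon .
\end{equation}
The number $\tau(\be)$ is the rank of the map $\ker\bB\to\Fq^m/\operatorname{im}\bA$ induced by $\bE$. It is therefore obtained by Gaussian elimination on $\mathcal O(n)$ elements of $\F$, with $\mathcal O(n^2)$ operations.

We use the error-erasure decoders of \cite{GP,SKK}. For a Gabidulin code of distance $D$ and a received word $\br$, such a decoder returns the codeword $\bz$ with
\begin{equation}\label{eq:bmd}
2\tau(\br-\bz)+\epsilon<D
\end{equation}
if there is one. Otherwise it reports a failure, which can be ensured by checking its output. As in \cite{WSS}, one such \emph{block decoding} is charged $\mathcal O(n^2)$ operations in $\F$.

\subsection{(Partial) Unit Memory Codes}

We write $\kappa$ for the parameter $k^{(1)}$ of \cite{WSS}.

\begin{definition}[(P)UM Code {\cite[Definition~8]{WSS}}]\label{def:code}
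Let $1\le\kappa\le k$, $k+\kappa\le n\le m$ and $N\ge1$. Split the first $k+\kappa$ rows of $(g_j^{q^i})_{i,j}$, from top to bottom, into matrices $\bG^{(00)}$, $\bG^{(01)}$, $\bG^{(10)}$ with $\kappa$, $k-\kappa$, $\kappa$ rows. The terminated code $\mathcal C$ consists of the sequences $\bc=(\bc^{(0)}\ \dots\ \bc^{(N)})$ with
\begin{equation*}
\bc^{(i)}=\bs_{i+1}\bG^{(00)}+\bb_i\bG^{(01)}+\bs_i\bG^{(10)},
\end{equation*}
where $\bu^{(i)}=(\bs_{i+1}\ \bb_i)\in\F^k$ are the information blocks, $\bs_0=\zero$ and $\bu^{(N)}=\zero$. It is a UM code if $\kappa=k$, and a PUM code otherwise.
\end{definition}

We call $\bs_i$ the \emph{state} at depth $i$. An \emph{edge} at depth $i$ is any vector
\begin{equation*}
\bz=\bs'\bG^{(00)}+\bb\bG^{(01)}+\bs\bG^{(10)},
\end{equation*}
subject to $\bs=\zero$ if $i=0$ and to $(\bs'\ \bb)=\zero$ if $i=N$. It determines its two \emph{ends}, the \emph{tail} $\bs$ and the \emph{head} $\bs'$. The code sequences are exactly the paths of edges from depth $0$ to depth $N+1$.

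If some ends of an edge are known, we can subtract their contribution. What remains lies in one of the Gabidulin codes of Table~\ref{tab:codes}, where $\da=n-k-\kappa+1$. Each known end adds $\kappa$ to the distance. The edges at depth $N$ form the code $\code{10}\subseteq\code1$ generated by $\bG^{(10)}$.

\begin{table}[ht]
\caption{Block codes used for decoding an edge.}\label{tab:codes}
\centering
\begin{tabular}{llll}
\toprule
Known ends & Code & Generated by & Distance\\
\midrule
none & $\code\sigma$ & $\bG^{(00)},\bG^{(01)},\bG^{(10)}$ & $\da$\\
tail & $\code0$ & $\bG^{(00)},\bG^{(01)}$ & $d_0=\da+\kappa$\\
head & $\code1$ & $\bG^{(01)},\bG^{(10)}$ & $d_1=\da+\kappa$\\
both & $\code{01}$ & $\bG^{(01)}$ & $d_{01}=\da+2\kappa$\\
\bottomrule
\end{tabular}
\end{table}

For UM codes, the last row is replaced by $\code{01}=\{\zero\}$ and $d_{01}=\infty$, since an edge is then determined by its ends.

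\section{Error-Erasure Decoding of (P)UM Codes}\label{sec:dec}

In this section, we first express the BRD condition and the algorithm of \cite{WSS} in terms of the excess. We then prove correctness and bound the complexity.

\subsection{Bounded Row Distance Condition and Decoding Algorithm}

Let $\bc\in\mathcal C$ be sent and $\br=\bc+\be$ be received. Suppose that block $i$ suffers $t_i$ errors and $\epsilon_i$ erasures, and let $\tau_i$ be the function $\tau$ for its erasures. As in \cite{WSS}, the metric of an edge $\bz$ at depth $i$ is the number of errors plus the number of erasures,
\begin{equation*}
w_i(\bz)=\tau_i(\br^{(i)}-\bz)+\epsilon_i .
\end{equation*}
The \emph{sum rank distance} of a path from $\br$ is the sum of its edge metrics. Without erasures, $w_i(\bz)=\rk(\br^{(i)}-\bz)$.

\begin{definition}[BRD Condition {\cite[Definition~10]{WSS}}]\label{def:brd}
Let $\delta_1=d_{01}$ and $\delta_j=d_0+(j-2)\da+d_1$ for $j\ge2$. The BRD condition holds if $\sum_{h\in I}(2t_h+\epsilon_h)<\delta_{|I|}$ for all nonempty intervals $I\subseteq[0,N]$.
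\end{definition}

Define the \emph{excess} of an edge $\bz$ at depth $i$ by
\begin{equation*}
x_i(\bz)=2\tau_i(\br^{(i)}-\bz)+\epsilon_i-\da=2w_i(\bz)-\epsilon_i-\da,
\end{equation*}
and put $\xi_i=x_i(\bc^{(i)})$. Every finite $\delta_j$ equals $j\da+2\kappa$, and $\tau_h(\be^{(h)})\le t_h$. Hence the BRD condition implies
\begin{equation}\label{eq:brd}
\sum_{h\in I}\xi_h<2\kappa
\end{equation}
for every interval with $|I|\ge2$, and also for $|I|=1$ if $\kappa<k$.

The following lemma contains all the algebra we need.

\begin{lemma}[Edges with Given Ends]\label{lem:edges}
Fix a depth $i$ and prescribe $\nu\in\{0,1,2\}$ of the two ends.
\begin{enumerate}
\item[a)] Distinct edges $\bz,\bz'$ with these ends satisfy $x_i(\bz)+x_i(\bz')\ge2\nu\kappa$.
\item[b)] An edge with these ends and with $x_i(\bz)<\nu\kappa$ is found by one block decoding.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
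After subtracting the prescribed ends, we are in a code of Table~\ref{tab:codes} with distance at least $\da+\nu\kappa$. So b) follows from \eqref{eq:bmd}. For a), inequality \eqref{eq:triangle} gives
\begin{equation*}
\da+\nu\kappa\le\rk(\bz-\bz')\le\da+\tfrac12\big(x_i(\bz)+x_i(\bz')\big).
\end{equation*}
\end{IEEEproof}

We now recall the algorithm. Decoding results that are not edges are discarded.

\begin{algo}[BRD Decoder {\cite[Algorithm~1]{WSS}}]\label{alg:wss}
\normalfont\mbox{}

\textbf{Step 1.} Decode $\br^{(0)}$ in $\code0$, $\br^{(N)}$ in $\code{10}$, and all other blocks in $\code\sigma$. Put $m^{(i)}=w_i(\bz)$ if an edge $\bz$ is returned at depth $i$, and $m^{(i)}=\lfloor(\da+1+\epsilon_i)/2\rfloor$ otherwise. Put $y_i=\da+\epsilon_i-2m^{(i)}$.

\textbf{Step 2.} From each edge found in Step~1, say at depth $i$, start a \emph{forward run}. It decodes the blocks $i+1,i+2,\dots$ in $\code0$, using each head as the next tail. It ends at a failure, at the end of the sequence, or after the first step $j$ with
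\begin{equation}\label{eq:stop}
y_{i+1}+\dots+y_{i+j}\ge\kappa .
\end{equation}
Start \emph{backward runs} symmetrically, using $\code1$.

\textbf{Step 3.} For each pair of known states at depths $i$ and $i+1$, decode $\br^{(i)}$ in $\code{01}$. The zero states at depths $0$ and $N+1$ count as known.

\textbf{Step 4.} Among the paths formed by the edges found, return one of least metric, using the Viterbi algorithm.
\end{algo}

In \cite{WSS}, the stopping rule is written as
\begin{equation*}
\sum_{h=1}^{j}\big(\da-m^{(i+h)}\big)\ge\frac12\Big(d_0+(j-1)\da-\sum_{h=1}^{j}\epsilon_{i+h}\Big).
\end{equation*}
Doubling both sides and using $d_0=\da+\kappa$ gives \eqref{eq:stop}.

An edge $\bz$ at depth $i$ that Step~1 does \emph{not} return satisfies
\begin{equation}\label{eq:missed}
x_i(\bz)\ge\begin{cases}\max\{0,y_i\},&0<i<N,\\ \kappa,&i\in\{0,N\}.\end{cases}
\end{equation}
The bounds $0$ and $\kappa$ come from Lemma~\ref{lem:edges}b), since one end is known at depths $0$ and $N$. If Step~1 fails, then $y_i\le0$. If it returns $\bz'\ne\bz$, then $y_i=-x_i(\bz')\le x_i(\bz)$ by Lemma~\ref{lem:edges}a).

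\subsection{Proof of Correctness}

Lemma~\ref{lem:path} shows that the transmitted path is available in Step~4, and Lemma~\ref{lem:closest} shows that it is the one selected.

\begin{lemma}[All Transmitted Blocks Are Found]\label{lem:path}
Under the BRD condition, Steps~1--3 find every block of $\bc$.
\end{lemma}
\begin{IEEEproof}
Suppose that Step~1 misses both $\bc^{(i-1)}$ and $\bc^{(i)}$, and let $[j,l]$ be the maximal interval of missed blocks containing them. By \eqref{eq:brd}, one of its parts $[j,i-1]$ and $[i,l]$ has total excess below $\kappa$. By symmetry, assume that it is $[j,i-1]$.

By \eqref{eq:missed}, the $\xi_h$ in this part are nonnegative, so each of them and each partial sum is below $\kappa$. In particular $j>0$, again by \eqref{eq:missed}, and so Step~1 found $\bc^{(j-1)}$. The forward run from this block returns $\bc^{(j)},\dots,\bc^{(i-1)}$ by Lemma~\ref{lem:edges}b). Rule \eqref{eq:stop} does not interrupt it, because $y_h\le\xi_h$.

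Thus, after Step~2, no two consecutive blocks of $\bc$ are missing, and both ends of a missing block are known. For a UM code, they determine the block. For a PUM code, its excess is below $2\kappa$, so Step~3 finds it.
\end{IEEEproof}

The next lemma is the usual argument behind the BRD condition (compare \cite{Jus}).

\begin{lemma}[The Transmitted Path Is Closest]\label{lem:closest}
Under the BRD condition, every other path has a larger metric than $\bc$.
\end{lemma}
\begin{IEEEproof}
Cut $\bc$ and another path $\bz$ at all their common states, and let $I$ be a piece on which they differ. Then $\bz^{(h)}\ne\bc^{(h)}$ for all $h\in I$. The first two edges share their tail, and the last two share their head. If $|I|=1$, they share both ends, which forces $\kappa<k$. Lemma~\ref{lem:edges}a) and \eqref{eq:brd} give
\begin{equation*}
\sum_{h\in I}x_h(\bz^{(h)})\ge4\kappa-\sum_{h\in I}\xi_h>2\kappa>\sum_{h\in I}\xi_h .
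\end{equation*}
Sum over the pieces, and recall that $x_h-2w_h$ does not depend on the edge.
\end{IEEEproof}

\subsection{Complexity}

Most runs in Step~2 are unnecessary. In each direction, we keep one candidate state $\bff_i$ per depth, together with a \emph{credit} $p_i\ge0$. Put $\bar p_i=\min\{p_i,\kappa\}$, and give an edge $\bz$ at depth $i$ the \emph{score}
\begin{equation*}
S_i(\bz)=\begin{cases}\phantom{-}\bar p_i-x_i(\bz),&\text{if $\bz$ has tail $\bff_i$},\\ -\bar p_i-x_i(\bz),&\text{otherwise.}\end{cases}
\end{equation*}
For distinct edges,
\begin{equation}\label{eq:score}
S_i(\bz)+S_i(\bz')\le0 .
\end{equation}
This is Lemma~\ref{lem:edges}a), with $\nu=1$ if both tails are $\bff_i$ and with $\nu=0$ otherwise. So at most one edge has a positive score, and we call it the \emph{winner}.

A winner has excess below $0$, or it has tail $\bff_i$ and excess below $\bar p_i\le\kappa$. Hence it is either the result of Step~1 or the result of one decoding in $\code0$ from $\bff_i$. The latter decoding is needed only if $i>0$ and $p_i>0$.

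\begin{algo}[Pruned BRD Decoder]\label{alg:pruned}
\normalfont\mbox{}

\textbf{Step 1.} As in Algorithm~\ref{alg:wss}.

\textbf{Step 2.} Put $(\bff_0,p_0)=(\zero,\kappa)$. For $i=0,\dots,N-1$, let $(\bff_{i+1},p_{i+1})$ be the head and the score of the winner at depth $i$, or $(\zero,0)$ if there is no winner. Compute $(\bff'_i,p'_i)$ for $i=N,\dots,1$ in the same way, going backward from $(\bff'_{N+1},p'_{N+1})=(\zero,\kappa)$ with heads and tails exchanged.

\textbf{Step 3.} At each depth $i\in[1,N]$, select the state $\bff_i$ if $p_i\ge p'_i$, and $\bff'_i$ otherwise. Select $\zero$ at depths $0$ and $N+1$. Decode each block in $\code{01}$ between its selected states, and return the resulting path.
\end{algo}

\begin{lemma}[One Candidate Suffices]\label{lem:sweep}
Under the BRD condition, Algorithm~\ref{alg:pruned} returns $\bc$.
\end{lemma}
\begin{IEEEproof}
Let $\pi_i=p_i$ if $\bff_i$ is the transmitted state $\bs_i$, and $\pi_i=-p_i$ otherwise. Then
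\begin{equation}\label{eq:invariant}
\pi_{i+1}\ge S_i(\bc^{(i)})\ge\min\{\pi_i,\kappa\}-\xi_i .
\end{equation}
The second inequality follows from the definition of the score. The first is an equality if $\bc^{(i)}$ wins. If another edge $\bz$ wins, then $\pi_{i+1}\ge-S_i(\bz)\ge S_i(\bc^{(i)})$ by \eqref{eq:score}. If no edge wins, then $\pi_{i+1}=0\ge S_i(\bc^{(i)})$.

Fix $i\in[1,N]$, and let $j<i$ be the last index with $\pi_j\ge\kappa$. It exists because $\pi_0=\kappa$. Iterating \eqref{eq:invariant} from $j$ gives $\pi_i\ge\kappa-\sum_{h=j}^{i-1}\xi_h$. Likewise, the signed backward credit satisfies $\pi'_i\ge\kappa-\sum_{h=i}^{l}\xi_h$ for some $l\ge i$. By \eqref{eq:brd},
\begin{equation*}
\pi_i+\pi'_i\ge2\kappa-\sum_{h=j}^{l}\xi_h>0 .
\end{equation*}
If the selected state were wrong, this sum would be at most $0$, since that state has the larger credit. So all selected states are correct, and Step~3 recovers every block as in Lemma~\ref{lem:path}.
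\end{IEEEproof}

It remains to check that Algorithm~\ref{alg:pruned} only omits work from Algorithm~\ref{alg:wss}.

\begin{lemma}[Pruning]\label{lem:prune}
Under the BRD condition, every block decoding made by Algorithm~\ref{alg:pruned} is also made by Algorithm~\ref{alg:wss}.
\end{lemma}
\begin{IEEEproof}
For Step~3, this follows from the proofs of Lemmas~\ref{lem:path} and~\ref{lem:sweep}. For Step~2, we show by induction on $i\ge1$ that if $p_i>0$, some forward run reaches $\bff_i$ with its sum in \eqref{eq:stop} at most $\kappa-\bar p_i$. This is below $\kappa$, so that run goes on to decode block $i$.

If the winner $\bz$ at depth $i$ is the result of Step~1, as it always is for $i=0$, a new run starts there with sum $0$. Otherwise $x_i(\bz)\ge\max\{0,y_i\}$ by \eqref{eq:missed}. Then $\bz$ has tail $\bff_i$ and $x_i(\bz)<\bar p_i$. The run through $\bff_i$ therefore finds $\bz$, and its sum becomes at most $\kappa-\bar p_i+x_i(\bz)=\kappa-p_{i+1}$. The backward direction is symmetric.
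\end{IEEEproof}

We obtain \cite[Theorem~5]{WSS} with a better complexity bound.

\begin{theorem}[BRD Decoding]\label{thm:main}
Let $\mathcal C$ be a UM or PUM code as in Definition~\ref{def:code}, and let $\br=\bc+\be$ satisfy the BRD condition. Then $\bc$ is the unique code sequence with smallest sum rank distance from $\br$, and Algorithm~\ref{alg:wss} returns it.

The output stays the same if only the block decodings selected by Algorithm~\ref{alg:pruned} are carried out. There are at most four of them for each block, and decoding then takes $\mathcal O(n^2)\subseteq\mathcal O(\da n^2)$ operations in $\F$ per block.
\end{theorem}
\begin{IEEEproof}
The first part follows from Lemmas~\ref{lem:path} and~\ref{lem:closest}. The output is unchanged by Lemmas~\ref{lem:sweep} and~\ref{lem:prune}. Algorithm~\ref{alg:pruned} decodes each block once in Step~1, at most twice in Step~2, and once in Step~3. Each decoding is accompanied by subtracting the known ends, reading off the ends of the result with a precomputed right inverse of the generator matrix of $\code\sigma$, and evaluating $\tau_i$. These take $\mathcal O(n^2)$ operations.
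\end{IEEEproof}

\subsection{Remarks on the Original Statement}

Four details of \cite{WSS} need a comment. None of them restricts the parameters or the error patterns.

\emph{1) Distance with erasures.} In \cite{WSS}, the edge metric is written $\rk(\br^{(i)}-\bz)$ and is equated with the number of errors plus erasures. We have used the latter number. With the plain rank, the claim that the decoded sequence is closest would be false. To see this, take a PUM code and a word $\bz\in\code{01}$ of rank $d_{01}\ge3$. Write $\bz=\be_0+\be_1$ with ranks $d_{01}-1$ and $1$. Send the zero sequence and receive $(\be_0\ \zero\ \dots\ \zero)$, with $\be_0$ declared as $d_{01}-1$ row erasures. The BRD condition holds, yet the code sequence $(\bz\ \zero\ \dots\ \zero)$ is closer in plain sum rank.

\emph{2) Redundant calls.} The complexity bound requires an implementation that skips some decoder calls. On a noiseless channel, $y_i=\da$, so a run away from the boundary has $\lceil\kappa/\da\rceil$ steps. For $k=\kappa=n/2$, executing every run separately takes about $n$ block decodings per block, although $\da=1$. Algorithm~\ref{alg:pruned} specifies which calls to keep.

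\emph{3) The last block.} The listing in \cite{WSS} decodes $\br^{(N)}$ in $\code{01}$. This is a misprint for $\code{10}$, the code that contains $\bc^{(N)}$ and that appears in \cite[Table~II]{WSS}.

\emph{4) Failed decodings.} In \cite{WSS}, a failure after Step~3 receives the metric $\lfloor(d_{01}+1+\epsilon_i)/2\rfloor$, which corresponds to an excess of at least $2\kappa$. Such a placeholder carries no code block, but letting Step~4 use it changes nothing. For UM codes, its metric is infinite. For PUM codes, suppose that a piece $I$ in the proof of Lemma~\ref{lem:closest} contains $a\ge1$ placeholders. They divide it into $a+1$ possibly empty stretches of edges. By Lemma~\ref{lem:edges}a) and \eqref{eq:brd}, the two outer stretches have excess at least $0$, and each inner one has excess at least $-2\kappa$. The total is at least $2\kappa a-2\kappa(a-1)=2\kappa$, which still exceeds $\sum_{h\in I}\xi_h$.

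\section{Conclusion}\label{sec:concl}

We have given a short proof of the BRD decoding theorem for (P)UM codes based on Gabidulin codes. First, we measured each block by its excess, which turns the BRD condition into a single bound for all intervals. Second, we derived the correctness of the algorithm of \cite{WSS} by cutting each gap in two. Finally, we showed that one candidate state per direction is enough. This reduces the cost to four block decodings per block and makes the Viterbi search unnecessary. The arbitrary-rate construction of \cite{WSS} lies outside that theorem and has not been considered here.

\end{document}
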